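# A short proof of the stability of curvature measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chazal, Cohen-Steiner, Lieutier and Thibert proved that the isotropic and anisotropic curvature measures of the offsets of a compact set with positive $\mu$-reach are $\frac12$-Hölder stable for the Hausdorff distance. We give a short, self-contained proof that uses no currents. Each curvature measure is written as a single volume integral involving the projection onto the complement of the offset. An elementary inequality shows that this projection is stable, and one integration by parts handles the anisotropic measure.

**Key-words:** curvature measures, $\mu$-reach, distance function, tube formula, geometric inference.

## 1 Introduction

**Motivation.** A scanned object $K$ is known only up to a small error $\epsilon$ in the Hausdorff distance, and such an error can change pointwise curvatures arbitrarily. Stability is restored by thickening $K$ to its offset $K_r$ and averaging the curvature against a Lipschitz function. Chazal, Cohen-Steiner, Lieutier and Thibert [3, Theorem 4] showed that, under a $\mu$-reach assumption, these averages move by $O(\sqrt\epsilon)$. Their theorem covers the anisotropic curvature measure, a matrix-valued measure that records the principal directions. Its statement requires little more than calculus, and we show that the same is true of its proof.

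**Related previous works.** The proof in [3] follows the normal cycle approach of Cohen-Steiner and Morvan [7]. It replaces the offsets by smooth double offsets, matches their boundaries by a bijection, and bounds the flat distance between the normal cycles with the homotopy formula for currents. It then transfers the bound to the offsets and localizes it. Along the way it imports theorems on the reach of complements, on normal cones, on projections between hypersurfaces and on areas of offsets. Hug and Schneider [13] use a similar scheme for normal cycles of convex bodies. More recently, Cohen-Steiner and Commaret obtained linear rates for total curvatures [5] and a continuity theorem, without a rate, for normal cycles [6].

Closest to our argument is the work of Chazal, Cohen-Steiner and Mérigot [4]. They recover the isotropic measures from the volumes of several tubes through Federer's formula [9], and deduce their stability from that of the projection. The method extends to support measures [13] and Minkowski tensors [12]. The isotropic half of our proof is a smoothed version of it. Those tube integrals involve only the projection and the normal, whereas the anisotropic measure involves the derivative of the normal, which is not pointwise stable. We know of no earlier proof of the anisotropic estimate that avoids currents.

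**Contributions.** We prove the whole of [3, Theorem 4], under slightly weaker hypotheses and with explicit dependence on $r$ and $\mu$. Let $V$ be the closure of the complement of $K_r$, let $p$ be the projection onto $V$, and let $n=\nabla d_V$. The proof has three steps.

1. One inequality shows that $p$ is well defined and Lipschitz near $V$, and that it moves by $O(\sqrt\epsilon)$ when $K$ is perturbed.
2. For suitable smooth weights $w$, the isotropic measures have the form $\int w(d_V)f(p)\,dx$ and the anisotropic one has the form $\int w(d_V)f(p)\,Dn\,dx$.
3. We subtract the integrals associated with two compact sets, and remove the derivative from $n-n'$ by integrating by parts.

The only outside tools are the separation of convex sets and the calculus of Lipschitz maps (Rademacher's theorem, the area and coarea formulas, integration by parts [10]).

**Outline.** Sections 2 and 3 contain the definitions, and Section 4 states the results. Sections 5, 6 and 7 carry out the three steps.

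## 2 Definitions and background on distance functions

We work in $\mathbb R^d$ with $d\ge2$. For a nonempty closed set $A$, we write $d_A$ for the distance to $A$, $A_r=\{d_A\le r\}$ for its $r$-offset, and $\Gamma_A(x)$ for the set of points of $A$ closest to $x$. The Hausdorff distance between compact sets is $d_H(K,K')=\sup|d_K-d_{K'}|$. Convex hulls are denoted by $ch$.

### 2.1 The gradient

For $x\notin A$ and $v\in\mathbb R^d$, we have the classical formula
$$
\lim_{s\to0^+}\frac{d_A(x+sv)-d_A(x)}{s}=\min_{a\in\Gamma_A(x)}\frac{\langle v,x-a\rangle}{d_A(x)}.\tag{1}
$$
Indeed, for $a\in\Gamma_A(x)$ and $a_s\in\Gamma_A(x+sv)$,
$$
2s\langle v,x-a_s\rangle\le d_A(x+sv)^2-d_A(x)^2-s^2|v|^2\le 2s\langle v,x-a\rangle,
$$
and the limit points of $a_s$ as $s\to0$ lie in $\Gamma_A(x)$.

For $K$ compact and $x\notin K$, let $\theta$ be the point of $ch(\Gamma_K(x))$ closest to $x$. The *generalized gradient* is $\nabla_K(x)=(x-\theta)/d_K(x)$.

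### 2.2 The critical function and the $\mu$-reach

Following [1], the *critical function* and the *$\mu$-reach* of $K$ are, for $s>0$ and $0<\mu\le1$,
$$
\chi_K(s)=\inf_{d_K(x)=s}|\nabla_K(x)|,\qquad r_\mu(K)=\inf\{s>0:\chi_K(s)<\mu\}.
$$
If $d_K(x)=s$ and $\chi_K(s)\ge\mu$, then:

- **(A)** every point of $ch(\Gamma_K(x))$ is at distance at least $\mu s$ from $x$;
- **(B)** the derivative of $d_K$ at $x$ in the unit direction of $x-\theta$ is at least $\mu$.

Property (A) restates the definition. Property (B) follows from (1), because $\langle x-\theta,x-a\rangle\ge|x-\theta|^2$ for $a\in ch(\Gamma_K(x))$.

## 3 Definitions and background on curvature measures

We use the definition given for the main theorem in [3, Section 3.5]. Its agreement with the definition by normal cycles is recalled at the end of Section 6.

Suppose that $\chi_K(r)\ge\mu$, and put $R=\mu r$ and $V=\overline{\mathbb R^d\setminus K_r}$. By (B), we have $V=\{d_K\ge r\}$ and $\partial K_r=\{d_K=r\}$. We show in Section 5 that, on the bounded open set $U=\{0<d_V<R\}$, the projection $p$ onto $V$ and the unit vector field $n=\nabla d_V$ are well defined and locally Lipschitz.

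For $0<t<R$, the level set $\Sigma_t=\{d_V=t\}$ is therefore a compact $C^{1,1}$ hypersurface with normal $n$. Its Weingarten endomorphism $S_t=D(n|_{\Sigma_t})$ exists almost everywhere and acts on $n^\perp$. The elementary symmetric functions $\sigma_k$ of the principal curvatures are given by
$$
\det(I+\tau S_t)=\sum_{k=0}^{d-1}\sigma_k(S_t)\,\tau^k .
$$
We regard endomorphisms of $n^\perp$ as $d\times d$ matrices by letting them vanish on $n$. Determinants and adjugates are always computed on $n^\perp$.

**Definition 1.** For a Lipschitz function $f$ and $0\le k\le d-1$, let
$$
\Phi^k_V(f)=\lim_{t\to0}\int_{\Sigma_t}f(p)\,\sigma_k(S_t),\qquad 
\overline H_V(f)=\lim_{t\to0}\int_{\Sigma_t}f(p)\,S_t .
$$
The *isotropic* and *anisotropic curvature measures* of $K_r$ are $\Phi^k_{K_r}=(-1)^k\Phi^k_V$ and $\overline H_{K_r}=-\overline H_V$.

The existence of these limits is proved in Section 6. When $d=3$, a second anisotropic measure $\overline{\widetilde H}$ is defined in the same way after exchanging the two principal curvatures. This amounts to replacing $S_t$ by $\widetilde S_t=(\operatorname{tr}S_t)(I-nn^T)-S_t$.

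## 4 Stability results

### 4.1 Curvature measures of the offsets

Write $spt(f)=\{f\ne0\}$, and let $\mathcal N(Z,t)$ be the least number of closed balls of radius $t$ that cover $Z$.

**Theorem 1.** *Let $K,K'\subset\mathbb R^d$ be compact sets with $\epsilon=d_H(K,K')\le\mu^2r/3$. Suppose that their $\mu$-reaches exceed $r$, or merely that $\chi_K\ge\mu$ and $\chi_{K'}\ge\mu$ on $[r-\epsilon,r]$. Let $f$ be Lipschitz with $|f|\le1$, and put*
$$
R=\mu r,\qquad \eta=\frac{\epsilon}{\mu^2r},\qquad 
\mathcal N=\mathcal N\big(spt(f)\cap(\partial K_r\cup\partial K'_r),\,R/2\big).
$$
*Then, for $0\le k\le d-1$,*
$$
|\Phi^k_{K_r}(f)-\Phi^k_{K'_r}(f)|\le C_d\,\mathcal N\,R^{d-1-k}\,(1+R\,Lip(f))\,\sqrt\eta,
$$
$$
\|\overline H_{K_r}(f)-\overline H_{K'_r}(f)\|\le C_d\,\mathcal N\,R^{d-2}\,(1+R\,Lip(f))\,\sqrt\eta,
$$
*where $C_d$ depends only on $d$. When $d=3$, the second bound also holds for $\overline{\widetilde H}$.*

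This contains [3, Theorem 4]. That theorem assumes $\epsilon<\frac{2-\sqrt2}{2}\,\mu r\min(\mu,\frac12)$, which implies $\epsilon\le\mu^2r/3$. Its constant depends on $f$ through $\mathcal N(spt(f)_{O(\sqrt\epsilon)},\mu r/2)$, which is at least $\mathcal N$. Finally, $1+R\,Lip(f)\le(1+R)\max(Lip(f),1)$.

The proof occupies Sections 5, 6 and 7. A dilation of ratio $1/R$ preserves $\mu$, $\eta$ and $\mathcal N$. It multiplies $Lip(f)$ by $R$, $\Phi^k$ by $R^{-(d-1-k)}$ and the anisotropic measures by $R^{-(d-2)}$. In those sections we therefore assume
$$
R=\mu r=1,\qquad\text{so that}\qquad \eta=\epsilon/\mu=r\epsilon\le\tfrac13 .
$$
Primed symbols refer to $K'$.

### 4.2 General result

As in [3, Section 4.2], one of the two sets may be an arbitrary sample of the other.

**Corollary 1.** *Let $K,K'$ be compact, with $\epsilon=d_H(K,K')$ and $\rho=r_\mu(K')<\infty$. If $\epsilon+16\epsilon/\mu^2<r<\rho-3\sqrt{\epsilon\rho}$, then the bounds of Theorem 1 hold with $\mu/2$ in place of $\mu$.*

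**Proof.** The critical values separation theorem of [1] states that $\chi_K\ge\mu'$ on the interval $(4\epsilon/(\mu-\mu')^2,\ \rho-3\sqrt{\epsilon\rho})$ for $\mu'<\mu$. With $\mu'=\mu/2$, this interval contains $[r-\epsilon,r]$. Moreover $\epsilon<\mu^2r/16<\mu'^2r/3$, so Theorem 1 applies. $\square$

## 5 About the projection onto the complement of an offset

This section gathers all the geometry that we need. Recall that $U=\{0<d_V<1\}$, and let $W\subset U\cap U'$ be the open set where both $d_V$ and $d_{V'}$ lie in $(\frac1{16},\frac{15}{16})$.

**Proposition 1.** *Under the hypotheses of Theorem 1:*

*(a) Each $x\in U$ has a unique closest point $p(x)$ on $V$. The maps $p$ and $n(x)=(x-p(x))/d_V(x)$ are locally Lipschitz on $U$, and $n=\nabla d_V$. For $0<s<1$, the point $p(x)+s\,n(x)$ also projects to $p(x)$.*

*(b) $|d_V-d_{V'}|\le\eta$ on $\mathbb R^d$.*

*(c) On $W$, the maps $p,p',n,n'$ are $C$-Lipschitz and $|p-p'|+|n-n'|\le C\sqrt\eta$, where $C$ is an absolute constant.*

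Part (a) is known from [2] and [9], with a qualitative version in [11]. Part (b) appears in the proof of [3, Lemma 6], where it is obtained from the gradient flow. We derive all three parts from two lemmas. The first uses penalization in the manner of Ekeland [8].

**Lemma 1.** *Every $x\in V'$ satisfies $d_V(x)\le\eta$.*

**Proof.** Fix $0<\lambda<\mu$, and let $y$ maximize the function
$$
y\longmapsto\min(d_K(y),r)-\lambda|y-x|,
$$
which is continuous and tends to $-\infty$ at infinity. Its value at $x$ is at least $r-\epsilon$. Hence $d_K(y)\ge r-\epsilon$ and $\lambda|y-x|\le\epsilon$. If $d_K(y)<r$, a small step in the direction given by (B) would increase the function. So $y\in V$ and $d_V(x)\le\epsilon/\lambda$. Now let $\lambda\to\mu$. $\square$

**Lemma 2.** *Let $x\notin V$, $p\in\Gamma_V(x)$ and $n=(x-p)/|x-p|$. Then*
$$
2\langle n,y-p\rangle\le|y-p|^2+2\eta\qquad\text{for all }y\in V'.\tag{2}
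$$

**Proof.** The point $p$ lies on $\partial V$, so $d_K(p)=r$. We claim that the compact convex set $L=ch(\Gamma_K(p))-p$ meets the ray $\{\lambda n:\lambda\ge0\}$.

If it does not, separation gives a vector $v$ with $\langle v,\cdot\rangle<0$ on $L$ and $\langle v,n\rangle\ge0$. After adding a small multiple of $n$ to $v$, we may assume $\langle v,n\rangle>0$. For small $s>0$, the point $p+sv$ then belongs to $V$ by (1), and it is closer to $x$ than $p$ is. This is a contradiction. So $\lambda n\in L$ for some $\lambda\ge0$, and $\lambda\ge\mu r=1$ by (A).

For $a\in\Gamma_K(p)$ and $y\in V'$ we have $|a-p|=r$ and $|y-a|^2\ge(r-\epsilon)^2\ge r^2-2\eta$. Expanding $y-a=(y-p)-(a-p)$ gives
$$
2\langle a-p,y-p\rangle\le|y-p|^2+2\eta .
$$
By convexity, we may replace $a-p$ by $\lambda n$. Since $\lambda\ge1$ and the right-hand side is nonnegative, (2) follows. $\square$

**Proof of Proposition 1.** Part (b) follows from Lemma 1 and the symmetric statement.

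For the other parts, we add two copies of (2), as Federer does for a single set [9, Theorem 4.8]. Take $x\notin V$ and $x'\notin V'$, with any closest points $p\in V$ and $p'\in V'$, at distances $t$ and $t'$. Lemma 2 gives
$$
2\langle x-p,p'-p\rangle\le t\,(|p-p'|^2+2\eta),\qquad 
2\langle x'-p',p-p'\rangle\le t'(|p-p'|^2+2\eta).
$$
Summing, we obtain
$$
(2-t-t')\,|p-p'|^2\le2\,|x-x'|\,|p-p'|+2(t+t')\,\eta.\tag{3}
$$

Apply this first to the pair $(K,K)$, for which $\eta=0$. Then (3) shows that closest points are unique on $U$, that $p$ is locally Lipschitz on $U$, and that it is $16$-Lipschitz on $W$. By (1), $d_V$ is $C^1$ on $U$ with gradient $n$. For $y\in V$ and $0<s<1$, inequality (2) with $\eta=0$ gives
$$
|p+sn-y|^2\ge s^2+(1-s)|y-p|^2 ,
$$
so $p+sn$ projects to $p$. This proves (a).

Now apply (3) to the pair $(K,K')$ with $x=x'\in W$. It gives $|p-p'|^2\le32\eta$. The bounds on $n$, $n'$ and $n-n'$ follow from those on $p$, $p'$ and $p-p'$, because the map $u\mapsto u/|u|$ is $32$-Lipschitz on $\{|u|\ge\frac1{16}\}$. This proves (c). $\square$

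## 6 From curvature measures to volume integrals

Fix smooth functions $w_0,\dots,w_{d-1}$ on $\mathbb R$, supported in $[\frac25,\frac35]$ and depending only on $d$, such that
$$
\int w_k(t)\,t^j\,dt=\delta_{jk}\qquad(0\le j,k\le d-1).
$$
They exist because the monomials are linearly independent on this interval. Integration against $w_k$ extracts the $k$-th coefficient of any polynomial of degree at most $d-1$. These weights replace the Vandermonde system used in [4, 13], and their smoothness is what will permit an integration by parts.

**Proposition 2.** *The limits in Definition 1 exist, and*
$$
\Phi^k_V(f)=\int_U w_k(d_V)\,f(p)\,dx,\qquad 
\overline H_V(f)=\int_U w_0(d_V)\,f(p)\,Dn\,dx .
$$

**Proof.** We perform the classical computation behind the tube formula. For $0<t<1$, put
$$
P(t)=\int_{\Sigma_t}f(p),\qquad Q(t)=\int_{\Sigma_t}f(p)\,S_t .
$$
Fix $s\in(0,1)$. By Proposition 1(a), the map $T(x)=x+(t-s)\,n(x)$ sends $\Sigma_s$ to $\Sigma_t$ and preserves $p$ and $n$. Its inverse is obtained by exchanging $s$ and $t$, so it is bi-Lipschitz.

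The tangent spaces at $x$ and $T(x)$ are both $n(x)^\perp$. Wherever $S_s$ exists, the derivative of $T$ is $M=I+(t-s)S_s$. It is invertible for every $t\in(0,1)$ and equals $I$ at $t=s$, so $\det M>0$. Differentiating $n\circ T=n$ gives $S_t\circ T=S_sM^{-1}$ almost everywhere. The area formula yields
$$
P(t)=\int_{\Sigma_s}f(p)\det M=\sum_{k=0}^{d-1}(t-s)^k\int_{\Sigma_s}f(p)\,\sigma_k(S_s),
\qquad 
Q(t)=\int_{\Sigma_s}f(p)\,S_s\operatorname{adj}M .\tag{4}
$$
Thus $P$ and $Q$ are polynomials of degree at most $d-1$, and $\int_{\Sigma_s}f(p)\sigma_k(S_s)=P^{(k)}(s)/k!$. Letting $s\to0$, we see that $\Phi^k_V(f)$ is the $k$-th coefficient of $P$ and that $\overline H_V(f)$ is the constant coefficient of $Q$. Hence
$$
\Phi^k_V(f)=\int w_k(t)P(t)\,dt,\qquad \overline H_V(f)=\int w_0(t)Q(t)\,dt .
$$
At each point of $\Sigma_t$ where $Dn$ exists, it equals $S_t$ on $n^\perp$. It also vanishes on $n$, because $n$ is constant along normal segments. So $Dn=S_t$ as matrices. Since $|\nabla d_V|=1$, the coarea formula turns the last two integrals into the stated ones. $\square$

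**Remark.** Formula (4) also explains why normal cycles give the same measures. The normal cycle of $V$ is integration over its unit normal bundle [15]. This bundle is parametrized by $(p,n)$ on $\Sigma_s$, with derivative $(I-sS_s,\,S_s)$. In a basis of principal directions, the forms $\sum_kt^k\omega_k$ and $\omega^{X,Y}$ of [3] pull back, up to orientation conventions, to $\det(I+(t-s)S_s)$ and $\langle S_s\operatorname{adj}(I-sS_s)X,Y\rangle$ times the area form. Their integrals against $f(p)$ are $P(t)$ and $\langle Q(0)X,Y\rangle$. Passing from $V$ to $K_r$ reverses the normals and the orientation [14], which produces the signs in Definition 1.

## 7 From volume integrals to stability

We now prove Theorem 1. By Definition 1, it suffices to compare the measures of $V$ and $V'$. The letter $C$ denotes constants that depend only on $d$.

Let $w$ be one of the weights $w_k$. Define $G=w(d_V)f(p)$ on $U$ and $G'=w(d_{V'})f(p')$ on $U'$, and extend both functions by zero. Let $E$ be the union of their closed supports.

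At a point of $E$, one of $d_V,d_{V'}$ lies in $[\frac25,\frac35]$. Since $\eta\le\frac13$, both lie in $[\frac1{15},\frac{14}{15}]$ by Proposition 1(b). So $E$ is a compact subset of $W$. Moreover, a point where $G$ or $G'$ is nonzero lies within distance $1$ of $spt(f)\cap(\partial K_r\cup\partial K'_r)$. Hence $E$ is covered by $\mathcal N$ closed balls of radius $\frac32$, and $\operatorname{vol}(E)\le C\mathcal N$.

By Proposition 1(b) and (c), the following bounds hold almost everywhere on $W$:
$$
|G-G'|+|n-n'|\le C(1+Lip(f))\sqrt\eta ,
$$
and more precisely
$$
\begin{aligned}
|G-G'|&\le C(1+Lip(f))\sqrt\eta, &\qquad \|Dn'\|&\le C,\\
|\nabla G|&\le C(1+Lip(f)), &\qquad |n-n'|&\le C\sqrt\eta .
\end{aligned}\tag{5}
$$

*Isotropic measures.* With $w=w_k$, Proposition 2 and (5) give
$$
|\Phi^k_V(f)-\Phi^k_{V'}(f)|\le\int_E|G-G'|\le C\,\mathcal N\,(1+Lip(f))\sqrt\eta .
$$

*Anisotropic measure.* Take $w=w_0$. The functions $G$ and $n-n'$ are Lipschitz on $W$, and $G$ has compact support in $W$. We can therefore integrate by parts:
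$$
\begin{aligned}
\overline H_V(f)-\overline H_{V'}(f)
&=\int_W(G-G')\,Dn'+\int_W G\,D(n-n')\\
&=\int_E(G-G')\,Dn'-\int_E(n-n')\,(\nabla G)^T .
\end{aligned}
$$
By (5), both terms have norm at most $C\,\mathcal N\,(1+Lip(f))\sqrt\eta$.

*Second anisotropic measure.* Each entry of $\widetilde S_t$ is a linear combination of entries of $S_t$, with coefficients $q(n)$ that are fixed polynomials in $n$. It is thus enough to repeat the anisotropic argument with $f(p)q(n)$ in place of $f(p)$. Proposition 2 remains valid because $T$ preserves $n$, and (5) remains valid by Proposition 1(c). This completes the proof of Theorem 1. $\square$

## 8 Conclusion and future works

The stability theorem of [3] reduces to inequality (3), the tube formula and an integration by parts. The two offsets are compared at the same points of the ambient space, so no correspondence between their boundaries has to be constructed, and localization costs only the volume of a union of balls.

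We have not treated the flat norm estimate for the entire normal cycle that is discussed in [3], which is not part of the theorem. It would be natural to approach it by applying the same weights to the minors of $Dn$.

## References

[1] F. Chazal, D. Cohen-Steiner, A. Lieutier. A sampling theory for compact sets in Euclidean space. *Discrete Comput. Geom.* 41 (2009), 461–479.

[2] F. Chazal, D. Cohen-Steiner, A. Lieutier, B. Thibert. Shape smoothing using double offsets. *Proc. ACM Symposium on Solid and Physical Modeling* (2007), 183–192.

[3] F. Chazal, D. Cohen-Steiner, A. Lieutier, B. Thibert. Stability of curvature measures. *Computer Graphics Forum* 28 (2009), 1485–1496. Numbering refers to arXiv:0812.1390.

[4] F. Chazal, D. Cohen-Steiner, Q. Mérigot. Boundary measures for geometric inference. *Found. Comput. Math.* 10 (2010), 221–240. See also arXiv:0706.2153.

[5] D. Cohen-Steiner, A. Commaret. Persistent intrinsic volumes. arXiv:2407.14469.

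[6] D. Cohen-Steiner, A. Commaret. Continuity of the normal cycle with respect to $C^0$-topologies. arXiv:2609.05732.

[7] D. Cohen-Steiner, J.-M. Morvan. Second fundamental measure of geometric sets and local approximation of curvatures. *J. Differential Geom.* 74 (2006), 363–394.

[8] I. Ekeland. On the variational principle. *J. Math. Anal. Appl.* 47 (1974), 324–353.

[9] H. Federer. Curvature measures. *Trans. Amer. Math. Soc.* 93 (1959), 418–491.

[10] H. Federer. *Geometric Measure Theory.* Springer, 1969.

[11] J. H. G. Fu. Tubular neighborhoods in Euclidean spaces. *Duke Math. J.* 52 (1985), 1025–1046.

[12] D. Hug, M. Kiderlen, A. M. Svane. Voronoi-based estimation of Minkowski tensors from finite point samples. *Discrete Comput. Geom.* 57 (2017), 545–570.

[13] D. Hug, R. Schneider. Hölder continuity of normal cycles and of support measures of convex bodies. arXiv:1310.1514. See also arXiv:1501.06214.

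[14] J. Rataj, M. Zähle. *Curvature Measures of Singular Sets.* Springer, 2019.

[15] M. Zähle. Integral and current representation of Federer's curvature measures. *Arch. Math.* 46 (1986), 557–567.
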